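\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\MG}{\mathcal{M}(\GL_2(\OO),r)}
\newcommand{\Ms}{\mathcal{M}^*_\epsilon}
\newcommand{\Mb}{\mathcal{M}^\sharp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\title[The Maass space via periods]{The Maass space for GL(2) over a division quaternion algebra via periods}
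\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wagh characterized the Muto--Narita--Pitale lifts to $\GL_2(B)$, where $B$ is the quaternion algebra of discriminant two, by linear relations among their Fourier coefficients. His proof rests on the global Jacquet--Langlands correspondence. We give a short classical proof. The relations allow one to compute the mean value of a form over a totally geodesic hypersurface. This shows that a theta integral is injective on the Maass space, and the theorem follows by comparing dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Cusp forms that violate the naive Ramanujan conjecture usually arise as lifts from smaller groups, and one would like to recognize such a lift from its Fourier coefficients. The model case is the Saito--Kurokawa lift \cite{Ku}, whose image is cut out by the linear relations of Maass \cite{Ma79}. Kohnen and Kojima \cite{KK} studied the same question for Ikeda's lift \cite{Ik}. In both cases the argument passes through Jacobi forms.

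Let $\OO$ be the Hurwitz order in the rational quaternion algebra $B$ of discriminant two. Muto, Narita and Pitale \cite{MNP} lift a Maass cusp form $f$ for $\Gamma_0(2)$ with Laplace eigenvalue $\frac14+\frac{r^2}{4}$ to a cusp form $F_f$ in the space $\MG$ of Maass forms on hyperbolic $5$-space. No Jacobi forms are available in this setting. Nevertheless, Wagh \cite{Wa} found relations that describe the image. The Fourier coefficients $A(\beta)$ are indexed by the nonzero $\beta\in\OO$ of even norm. To such a $\beta$ we attach $K=|\beta|^2$, the exponent $u$ of $2$ in $K/2$, and the largest odd integer $n$ dividing $\beta$.

\begin{dfn}[\cite{Wa}]\label{def}
For $\epsilon\in\{\pm1\}$, the Maass space $\Ms$ consists of the $F\in\MG$ with the following properties.
\begin{enumerate}
\item[(1)] $A(\beta)=A(K,u,n)$ is a function of $K$, $u$ and $n$ alone.
\item[(2a)] $A(K,u,n)=\frac{-3\epsilon}{\sqrt2}A(\frac K2,u-1,n)-A(\frac K4,u-2,n)$ for $u\ge1$, the last term being $0$ when $u=1$.
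\item[(2b)] $A(K,u,n)=\sum_{d\mid n}d\,A(\frac K{d^2},u,1)$.
\end{enumerate}
\end{dfn}

Call $r\in\C$ \emph{exceptional} if $r^2=-4$ or $2^{\ii r}=2^{\pm1}$. No real number is exceptional. Our purpose is to give a simpler proof of the main theorem of \cite{Wa}.

\begin{thm}\label{main}
Let $\epsilon\in\{\pm1\}$ and $F\in\MG$. If $r$ is exceptional, assume that $F$ is cuspidal. Then $F\in\Ms$ if and only if $F=F_f$ for a Maass cusp form $f$ on $\Gamma_0(2)$ that has Atkin--Lehner eigenvalue $\epsilon$ and is a Hecke eigenform at $2$.
\end{thm}

In \cite{MNP} the parameter $r$ is taken to be real, since there is nothing to lift otherwise. The proviso about exceptional $r$ is not made in \cite{Wa}, but the statement is false without it (Remark~\ref{exc}).

Wagh computes the Hecke operators on $\Ms$ at every prime, shows that they preserve this space, and finds the Satake parameters of an eigenform. He transfers the eigenform to $\GL_4$ by the global Jacquet--Langlands correspondence \cite{BR}. The description of the discrete spectrum of $\GL_4$ and a bound towards the Ramanujan conjecture then produce a representation of $\GL_2$, which is identified place by place.

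The proof below uses no representation theory and no Hecke operator at an odd prime. We place $\Ms$ in a space $\Mb$ of cusp forms whose coefficients have the shape
\[
A(\beta)=|\beta|\sum_{d\mid\beta}C\Big(\frac{|\beta|^2}{2d^2}\Big).
\]
The lift embeds a finite-dimensional space $V$ of forms on $\Gamma_0(2)$ into $\Mb$, and integration against a theta function maps $\Mb$ back to $V$. It suffices to show that the second map is injective. If it kills $F$, then certain sums of periods of $F$ over totally geodesic hypersurfaces vanish. The main observation (Proposition~\ref{period}) is that the mean value of $F\in\Mb$ over the hypersurface attached to a primitive vector of norm $N$ is a fixed nonzero multiple of
\[
\sum_{j\ge1}\frac{C(j^2N)}{\sqrt{j^2N}} .
\]
This series converges absolutely, so M\"obius inversion recovers $C$ from the periods.

Besides textbook facts, we quote two results. One is the existence and nonvanishing of the lift \cite{MNP}, which is also the starting point of \cite{Wa}. The other is the equidistribution of closed horospheres.

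That the Fourier coefficients of a theta integral are periods goes back to Maass \cite{Ma59}; see also \cite{Od,KS}. The principle that periods detect theta lifts is familiar from the work of Piatetski-Shapiro \cite{PS}. Maass relations, theta lifts and periods are linked for split $\mathrm{SO}(8)$ in \cite{JMNPR}, where the relations are handled by a Fourier--Jacobi coefficient. Lifts of the present kind are realized as theta lifts in \cite{LNP,NPW}. This suggests our theta kernel, although we do not need that identification.

Section~2 fixes notation and Section~3 recalls the lift. In Section~4 we solve the recurrences of Definition~\ref{def}. Section~5 shows that $V\to\Mb$ is bijective, and Section~6 deduces Theorem~\ref{main}.

\section{Basic Notation}

We write $e(t)=\exp(2\pi\ii\,t)$. A sequence indexed by integers is understood to vanish at non-integers.

\subsection{Quaternions and hyperbolic space}
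Let $\HH=B\otimes\R$ be Hamilton's quaternions and $\varpi=1+i$. The lattice dual to $\OO$ under $\re(\beta x)$ is $\Ss=\varpi\OO=\OO\varpi$. It consists of the quaternions with integer coordinates and even norm. For $0\ne\beta\in\Ss$ put $N_\beta=|\beta|^2/2$, and let $u,n$ be as in the introduction. For a positive integer $d$, write $d\mid\beta$ if $\beta/d\in\Ss$. This means that $d=2^jd'$ with $2j\le u$ and $d'\mid n$.

For odd $N$, Jacobi's four-square theorem gives
\begin{equation}\label{jacobi}
\#\{\beta\in\Ss: N_\beta=N,\ n=1\}=24N\prod_{p\mid N}(1+p^{-1})\ge N .
\end{equation}
Multiplying by powers of $\varpi$, we see that every $N\ge1$ equals $N_\beta$ for some $\beta$ with $n=1$.

Let $\Hy=\{z=(x,y):x\in\HH,\ y>0\}$ be hyperbolic $5$-space, with measure $dz=y^{-5}dx\,dy$ and Laplacian $\Delta_z$. On Hermitian matrices
\[
X=\begin{bmatrix}\alpha&\bar\beta\\ \beta&\delta\end{bmatrix}\qquad(\alpha,\delta\in\R,\ \beta\in\HH)
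\]
we use the bilinear form of signature $(5,1)$ with $\langle X,X\rangle=2Q(X)=|\beta|^2-\alpha\delta$. The map
\[
z\mapsto Z=\frac1y\begin{bmatrix}|x|^2+y^2&x\\ \bar x&1\end{bmatrix}
\]
identifies $\Hy$ with a sheet of the hyperboloid $\langle Z,Z\rangle=-1$, and
\begin{equation}\label{XZ}
\langle X,Z\rangle=\frac{2\re(\beta x)-\alpha-\delta(|x|^2+y^2)}{2y}.
\end{equation}
The group $\Gamma=\GL_2(\OO)$ acts by $X\mapsto\gamma X\,{}^t\bar\gamma$. This preserves $Q$ and induces the usual action on $\Hy$. By the Euclidean algorithm in $\OO$, every nonzero row in $B^2$ is a left multiple of the bottom row of an element of $\Gamma$. There is a fundamental domain for $\Gamma$ inside $\{|x|\le1,\ y\ge\frac12\}$.

\subsection{Automorphic forms}
The space $\MG$ consists of the smooth $\Gamma$-invariant functions of moderate growth on $\Hy$ with $\Delta_zF=-(4+r^2)F$. They have expansions
\begin{equation}\label{fourier}
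F(x,y)=F_0(y)+\sum_{0\ne\beta\in\Ss}A(\beta)\,y^2K_{\ii r}(2\pi|\beta|y)\,e(\re(\beta x)).
\end{equation}
The form $F$ is cuspidal if $F_0=0$. In that case $F$ and its derivatives decay exponentially as $y\to\infty$. A nonzero cusp form can exist only if $4+r^2>0$, which implies $|\im r|<2$.

Let $S_r=S(\Gamma_0(2);-(\frac14+\frac{r^2}4))$ be the finite-dimensional space of weight $0$ Maass cusp forms for $\Gamma_0(2)$ with $\Delta_\tau f=-\frac14(1+r^2)f$. With $v=\im\tau$, we write
\[
f(\tau)=\sum_{m\ne0}c_f(m)\,W_{0,\ii r/2}(4\pi|m|v)\,e(m\re\tau).
\]
The Atkin--Lehner involution and the Hecke operator at $2$ are
\[
(Wf)(\tau)=f\Big(\frac{-1}{2\tau}\Big),\qquad (Uf)(\tau)=f\Big(\frac\tau2\Big)+f\Big(\frac{\tau+1}2\Big),
\]
and $c_{Uf}(m)=2c_f(2m)$. We count the zero function as an eigenform.

Cusp forms $f$ and $F$ satisfy
\begin{equation}\label{parseval}
\sum_{m}|c_f(m)|^2|m|^{-1/4}<\infty,\qquad \sum_\beta|A(\beta)|^2|\beta|^{-9/2}<\infty .
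\end{equation}
Indeed $f$ and $F$ are bounded, so Parseval's identities at heights $v$ and $y$ can be integrated over $(0,1)$ against $v^{1/4}\,dv/v$ and $y^{1/2}\,dy/y$.

We shall use the following standard consequence of the mixing of the geodesic flow; see \cite[Theorem 2]{MV}, and \cite{So} for stronger results.

\begin{thm}[Equidistribution of horospheres]\label{horo}
Let $\Gamma'$ be a discrete group of orientation-preserving isometries of the hyperbolic space $\R^k\times\R_{>0}$, of finite covolume, that contains the translations by a lattice $P\subset\R^k$. Let $\phi$ be a bounded continuous $\Gamma'$-invariant function. As $y\to0$, the mean of $\phi(x,y)$ over $x\in\R^k/P$ tends to the mean of $\phi$ over the quotient by $\Gamma'$.
\end{thm}

\section{Lifting from $S_r$ to $\MG$}

Given a sequence $c(-N)$, $N\ge1$, and a sign $\epsilon$, consider the numbers
\begin{equation}\label{lift}
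A(\beta)=|\beta|\sum_{t=0}^u\sum_{d\mid n}(-\epsilon)^t\,c\Big(-\frac{N_\beta}{2^td^2}\Big).
\end{equation}

\begin{thm}[{\cite[Theorem 4.4]{MNP}}]\label{mnp}
Let $f\in S_r$ with $Wf=\epsilon f$. Define $F_f$ by \eqref{fourier} and \eqref{lift}, with $F_0=0$ and $c=c_f$. Then $F_f$ is a cusp form in $\MG$, and $F_f\neq0$ if $f\ne0$.
\end{thm}

In particular,
\begin{equation}\label{neg}
\text{if $Wf=\pm f$ and $c_f(-N)=0$ for all $N\ge1$, then $f=0$.}
\end{equation}
Grouping the terms $t=2j$ and $t=2j+1$ turns \eqref{lift} into
\begin{equation}\label{shape}
A(\beta)=|\beta|\sum_{d\mid\beta}C(N_\beta/d^2),
\end{equation}
where
\begin{equation}\label{Cc}
C(N)=c(-N)-\epsilon\,c(-N/2).
\end{equation}

\begin{dfn}
Let $\Mb$ be the space of cusp forms in $\MG$ whose coefficients are given by \eqref{shape} for some sequence $C$ with
\begin{equation}\label{growth}
\sum_{N\ge1}|C(N)|^2N^{-1/4}<\infty .
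\end{equation}
Let $V=\{f\in S_r: Wf=-Uf\}$. Put $w(N)=1$ for odd $N$ and $w(N)=3$ for even $N$.
\end{dfn}

Since every $N$ is some $N_\beta$, induction on $N$ shows that a form in $\Mb$ determines its sequence $C$. We extend the lift linearly to $S_r$ by $F_f=F_{f_+}+F_{f_-}$, where $f_\pm=\frac12(f\pm Wf)$.

\begin{prop}\label{inj}
The lift maps $V$ injectively into $\Mb$. For $f\in V$, the sequence of $F_f$ is $C(N)=w(N)c_f(-N)$.
\end{prop}

\begin{proof}
Adding \eqref{Cc} for $f_+$ and $f_-$ gives $C(N)=c_f(-N)-c_{Wf}(-N/2)$. As $c_{Wf}(m)=-2c_f(2m)$, this equals $w(N)c_f(-N)$. Then \eqref{growth} follows from \eqref{parseval}. If $F_f=0$, the negative coefficients of $f$ vanish, and so do those of $Wf=-Uf$. Hence $f_\pm=0$ by \eqref{neg}.
\end{proof}

\begin{lem}\label{new}
If $f\in S_r$ satisfies $Wf=\epsilon f$ and is an eigenform of $U$, then $Uf=-\epsilon f$.
\end{lem}

\begin{proof}
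The function $Wf+Uf$ is the trace of $Wf$ from $\Gamma_0(2)$ to $\SL_2(\Z)$, and it is a multiple of $f$. If it were nonzero, $f$ would have level one, so that $\epsilon f(\tau)=(Wf)(\tau)=f(2\tau)$. Then $c_f(m)=\epsilon c_f(m/2)$ for all $m$, which forces $f=0$, a contradiction.
\end{proof}

\section{The Maass space in $\MG$}

\begin{prop}\label{solve}
A form $F\in\MG$ lies in $\Ms$ if and only if its coefficients are given by \eqref{lift} for a sequence satisfying
\begin{equation}\label{two}
c(-2N)=-\tfrac\epsilon2\,c(-N)\qquad(N\ge1).
\end{equation}
If such an $F$ is cuspidal, then $F\in\Mb$, with $C(N)=w(N)c(-N)$.
\end{prop}

\begin{proof}
Conditions (1) and (2b) say exactly that $A(\beta)=|\beta|\sum_{d\mid n}a(N_\beta/d^2)$ for some sequence $a$, namely $a(N)=A(2N,u,1)/\sqrt{2N}$. Given this, (2a) is equivalent to its case $n=1$, which reads
\[
a(N)=-\tfrac{3\epsilon}2\,a(N/2)-\tfrac12\,a(N/4)\qquad(N\text{ even}).
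\]
The solutions are given by $a(2^uN_1)=(2^{u+1}-1)(-\epsilon/2)^ua(N_1)$ for odd $N_1$. In other words, they are the sequences
\[
a(N)=(2^{u+1}-1)\,c(-N)=\sum_{t=0}^u(-\epsilon)^tc(-N/2^t)\qquad(2^u\,\|\,N)
\]
with $c$ satisfying \eqref{two}. This proves the first claim.

By \eqref{Cc} and \eqref{two}, formula \eqref{shape} holds with $C(N)=w(N)c(-N)$. For odd $N$, \eqref{jacobi} provides at least $N$ vectors with $|\beta|^2=2N$ and $A(\beta)=|\beta|c(-N)$. If $F$ is cuspidal, \eqref{parseval} therefore gives $\sum_{N\text{ odd}}|c(-N)|^2N^{-1/4}<\infty$. Together with \eqref{two}, this yields \eqref{growth}.
\end{proof}

\begin{lem}\label{cusp}
If $r$ is not exceptional, every $F\in\Ms$ is cuspidal.
\end{lem}

\begin{proof}
The Hecke operator of the double coset $\Gamma\,\mathrm{diag}(\varpi,1)\,\Gamma$ sends $F$ to the $\Gamma$-invariant function
\[
TF(x,y)=F(\varpi x,\sqrt2\,y)+\sum_{b\in\OO/\varpi\OO}F\big((x+b)\varpi^{-1},y/\sqrt2\big).
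\]
Its coefficient at $\beta\neq0$ is $2A(\beta\varpi^{-1})+2A(\varpi\beta)$, where $A$ vanishes outside $\Ss$. By (1) and (2a) this equals $-3\sqrt2\,\epsilon A(\beta)$.

The function $F_0$ is a combination of $y^{2\pm\ii r}$, or of $y^2$ and $y^2\log y$ if $r=0$. So the constant term of $TF$ is $\lambda F_0$, with $\lambda=2(2^{\ii r/2}+2^{-\ii r/2})$. Hence
\[
TF+3\sqrt2\,\epsilon F=(\lambda+3\sqrt2\,\epsilon)F_0 .
\]
Since $2^{\ii r}\ne2^{\pm1}$, we have $\lambda^2\ne18$, and so $F_0$ is $\Gamma$-invariant. Then $F_0(y)=F_0(y/(|x|^2+y^2))$ for all $x$ and $y$, so $F_0$ is constant. It is zero because $4+r^2\ne0$.
\end{proof}

\section{Main Theorem}

\begin{thm}\label{iso}
For every $r\in\C$, the lift $V\to\Mb$ is an isomorphism.
\end{thm}

By Proposition~\ref{inj}, it is enough to construct an injective linear map $\Mb\to V$. We may assume that $\Mb\ne0$, so that $4+r^2>0$.

\subsection{A theta integral}
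Consider the lattices of Hermitian matrices
\[
\Lambda=\{X:\alpha,\delta\in2\Z,\ \beta\in\Ss\},\qquad \Lambda^*=\{X:\alpha,\delta\in\Z,\ \beta\in\OO\}.
\]
They are dual to each other. The second is clearly $\Gamma$-stable, hence so is the first. The form $Q$ is integral on $\Lambda$, and
\begin{equation}\label{lattice}
[\Lambda^*:\Lambda]=16,\qquad \{X\in\Lambda:Q(X)\text{ is even}\}=2\Lambda^*.
\end{equation}

\begin{lem}\label{reduce}
Every $X\in\Lambda$ with $Q(X)\ge0$ is $\Gamma$-equivalent to a matrix with $\delta=0$.
\end{lem}

\begin{proof}
Suppose $\delta\ne0$. For $\xi=(1,q)\in B^2$ we have $\delta\cdot\xi X\,{}^t\bar\xi=|\delta q+\bar\beta|^2-2Q(X)$. By the four-square theorem this vanishes for some $q$. Apply an element of $\Gamma$ whose bottom row is a left multiple of $\xi$.
\end{proof}

For a lattice $L$ of Hermitian matrices, Siegel's theta function is
\[
\vartheta_L(\tau,z)=\sqrt v\sum_{X\in L}e(Q(X)\tau)\exp\big(-2\pi v\langle X,Z\rangle^2\big).
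\]
On $\{|x|\le1,\ y\ge\frac12\}$ the positive form $\langle X,X\rangle+2\langle X,Z\rangle^2$ is comparable to $\alpha^2y^{-2}+|\beta|^2+\delta^2y^2$. On this set, for $v$ bounded below, the series of absolute values is therefore $O(\sqrt v\,y)$, and all derivatives grow at most polynomially in $v$ and $y$. These bounds justify the differentiations, unfoldings and integrations by parts below.

For a cusp form $F\in\MG$ put
\[
G(\tau)=\int_{\Gamma\backslash\Hy}F(z)\,\vartheta_\Lambda(\tau,z)\,dz,\qquad g=-2\ii\,v^2\,\frac{\partial G}{\partial\bar\tau}.
\]
Unfolding gives $G(\tau)=\sum_{N\in\Z}G_N(v)e(N\tau)$ with
\begin{equation}\label{unfold}
G_N(v)=\sum_{\substack{X\in\Gamma\backslash\Lambda\\ Q(X)=N}}\ \int_{\Gamma_X\backslash\Hy}F(z)\,\sqrt v\,\exp\big(-2\pi v\langle X,Z\rangle^2\big)\,dz,
\end{equation}
where $\Gamma_X$ is the stabilizer of $X$.

\begin{prop}\label{theta}
We have $g\in V$. If $g=0$, then $G=0$.
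\end{prop}

\begin{proof}
\emph{Modularity.} In weight $2$ the operators $W$ and $U$ are
\[
(G|W)(\tau)=\frac1{2\tau^2}\,G\Big(\frac{-1}{2\tau}\Big),\qquad (G|U)(\tau)=\frac12G\Big(\frac\tau2\Big)+\frac12G\Big(\frac{\tau+1}2\Big).
\]
Let $t=\langle X,Z\rangle$, and let $x_1,\dots,x_5$ be orthonormal coordinates on $Z^\perp$. The summand of $\vartheta_L$ is the Gaussian $e\big(\frac12\tau(x_1^2+\dots+x_5^2)-\frac12\bar\tau t^2\big)$. Poisson summation and \eqref{lattice} give $\vartheta_\Lambda(-1/\tau)=-\frac14\tau^2\vartheta_{\Lambda^*}(\tau)$. Using \eqref{lattice} again, we get
\[
\vartheta_\Lambda|W=-\tfrac12\vartheta_{\Lambda^*}(2\tau),\qquad \vartheta_\Lambda|U=\vartheta_{2\Lambda^*}(\tau/2)=\tfrac12\vartheta_{\Lambda^*}(2\tau).
\]
Thus $G|W=-G|U$. In particular both $G$ and $G|W$ have period $1$. The translation by $1$ and its conjugate by $W$ generate $\Gamma_0(2)/\{\pm1\}$, so $G$ has weight $2$ for $\Gamma_0(2)$. The lowering operator $G\mapsto g$ intertwines the actions of $\GL_2^+(\R)$ in weights $2$ and $0$. Hence $g$ is $\Gamma_0(2)$-invariant and $Wg=-Ug$.

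\emph{Cuspidality.} In \eqref{unfold} with $N=0$, the term $X=0$ vanishes because $F$ is orthogonal to constants. In every other term we may take $\delta=0$ by Lemma~\ref{reduce}, and then $\beta=0$. Now $\langle X,Z\rangle$ depends only on $y$, and $\Gamma_X$ contains the translations by $\OO$ with finite index. The integral vanishes because $F_0=0$. So $G$ and $G|W=-G|U$ have no constant term, and they grow at most polynomially as $v\to\infty$. The same holds for $g$ and $Wg$. This covers both cusps of $\Gamma_0(2)$.

\emph{Eigenvalue.} The lowering operator takes $\vartheta_\Lambda$ to $\sum_X\varphi(v,t)\,e(N\tau)$, where $N=Q(X)$ and
\[
\varphi(v,t)=v^{3/2}\big(\tfrac12-2\pi vt^2\big)\exp(-2\pi vt^2).
\]
By \eqref{XZ}, $\Delta_zt=5t$ and $|\nabla t|^2=t^2+2N$. Hence
\begin{align*}
\Delta_z\big(\varphi\,e(N\tau)\big)&=\big((t^2+2N)\varphi_{tt}+5t\varphi_t\big)e(N\tau),\\
\Delta_\tau\big(\varphi\,e(N\tau)\big)&=v^2\big(\varphi_{vv}-4\pi N\varphi_v\big)e(N\tau).
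\end{align*}
Differentiation shows that $\varphi_{tt}=-8\pi v^2\varphi_v$. Since $v^{-3/2}\varphi$ is a function of $vt^2$, we also have $4v^2\varphi_{vv}=t^2\varphi_{tt}+5t\varphi_t+3\varphi$. So $4\Delta_\tau=\Delta_z+3$ on each term. Moving $\Delta_z$ onto $F$ gives $4\Delta_\tau g=-(1+r^2)g$. Thus $g\in V$.

Finally, if $g=0$, then $G$ is a holomorphic cusp form of weight $2$ for $\Gamma_0(2)$. It vanishes because $X_0(2)$ has genus zero.
\end{proof}

\subsection{Fourier coefficients of $G$}
For $X\in\Lambda$ with $Q(X)>0$, the set $\Hy_X=\{z:\langle X,Z\rangle=0\}$ is a totally geodesic copy of hyperbolic $4$-space. The group $\Gamma_X$ acts on it discretely and preserves its orientation.

\begin{lem}\label{limit}
Let $N\ge1$, and let $X$ run over the $\Gamma$-orbits in $\Lambda$ with $Q(X)=N$. Then $\sum_X\vol(\Gamma_X\backslash\Hy_X)<\infty$, and
\[
\lim_{v\to\infty}G_N(v)=\frac1{2\sqrt N}\sum_X\int_{\Gamma_X\backslash\Hy_X}F .
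\]
\end{lem}

\begin{proof}
Describe $z$ by its nearest point $p\in\Hy_X$ and its signed distance $\rho$ from $\Hy_X$. Then $\langle X,Z\rangle=\sqrt{2N}\sinh\rho$ and $dz=\cosh^4\!\rho\,dp\,d\rho$. So \eqref{unfold} becomes
\[
G_N(v)=\int_\R\Big(\sum_X\int_{\Gamma_X\backslash\Hy_X}F(p,\rho)\,dp\Big)\sqrt v\,\exp(-4\pi Nv\sinh^2\!\rho)\cosh^4\!\rho\,d\rho .
\]
With $1$ in place of $F$ the left side is still finite, by the bound $O(\sqrt v\,y)$. Hence the total volume is finite. The expression in parentheses is then bounded and continuous in $\rho$. As $v\to\infty$, the remaining factor concentrates at $\rho=0$, with mass tending to $1/(2\sqrt N)$.
\end{proof}

\subsection{Periods of forms in $\Mb$}
Now let $F\in\Mb$, with sequence $C$, and put
\[
b(N)=\sum_{j\ge1}\frac{C(j^2N)}{\sqrt{j^2N}} .
\]
The series converges absolutely, since \eqref{growth} and the Cauchy--Schwarz inequality give
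\begin{equation}\label{abs}
\Big(\sum_j\frac{|C(j^2N)|}{j}\Big)^2\le\sum_j\frac{|C(j^2N)|^2}{j^{1/2}}\ \sum_j\frac1{j^{3/2}}<\infty .
\end{equation}

\begin{prop}\label{period}
There is a constant $\kappa\ne0$, depending only on $r$, with the following property. If $X$ is a primitive vector of $\Lambda$ and $Q(X)=N>0$, then the mean of $F$ over $\Gamma_X\backslash\Hy_X$ is $\kappa\,b(N)$.
\end{prop}

\begin{proof}
By Lemma~\ref{reduce} we may assume that $\delta=0$, so that $N=N_\beta$. Write $\alpha=2a$ and $\beta=m\beta_1$, where $m\ge1$ and $\R\beta\cap\Ss=\Z\beta_1$. Since $X$ is primitive, $\gcd(a,m)=1$. By \eqref{XZ},
\[
\Hy_X=\{(x,y):\re(\beta_1x)=a/m\}.
\]
The group $\Gamma_X$ contains the translations by $P=\{x\in\OO:\re(\beta_1x)=0\}$, a lattice of rank $3$. Let $h(y)$ be the mean of $F(x,y)$ over the torus $\{x:\re(\beta_1x)=a/m\}/P$. By Lemma~\ref{limit} and Theorem~\ref{horo}, the mean we want is $\lim_{y\to0}h(y)$.

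Only the frequencies $k\beta_1$ in \eqref{fourier} survive averaging over this torus. By \eqref{shape}, $A(k\beta_1)=|k\beta_1|\sum_{l\mid k}C(l^2N_{\beta_1})$. Writing $k=ld$, we obtain
\begin{align*}
h(y)&=\sum_{k\ne0}A(k\beta_1)\,e(ka/m)\,y^2K_{\ii r}(2\pi|k\beta_1|y)\\
&=\sum_{l\ge1}\frac{C(l^2N_{\beta_1})}{l|\beta_1|}\,R\big(l|\beta_1|y,\ la/m\big),
\end{align*}
where
\[
R(\eta,\theta)=\eta\sum_{0\ne d\in\Z}\psi(d\eta)\,e(d\theta),\qquad \psi(s)=|s|\,K_{\ii r}(2\pi|s|).
\]
As $|\im r|<2$, we have $\psi(s)\ll|s|^{-\sigma}\exp(-|s|)$ for some $0\le\sigma<1$. This majorant is integrable and decreasing in $|s|$, so $R$ is bounded uniformly in $\eta$ and $\theta$. For $\theta\in\frac1m\Z$, each class of $d$ modulo $m$ gives a Riemann sum. Hence, as $\eta\to0$, $R(\eta,\theta)$ tends to $0$ if $\theta\notin\Z$, and to
\[
I=\int_\R\psi(s)\,ds=\frac{r}{4\pi\sinh(\pi r/2)}\ne0
\]
if $\theta\in\Z$. (The value of $I$ comes from the Mellin transform of the Bessel function; it is $1/(2\pi^2)$ at $r=0$.)

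By \eqref{abs} we may pass to the limit termwise in $h(y)$. Since $\gcd(a,m)=1$, only the terms $l=jm$ remain, and
\[
\lim_{y\to0}h(y)=I\sum_{j\ge1}\frac{C(j^2N)}{j|\beta|}=\frac I{\sqrt2}\,b(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Let $0\ne F\in\Mb$. With $\mu$ the M\"obius function,
\[
\sum_{d\mid k!}\mu(d)\,b(d^2N)=\sum_{\gcd(j,k!)=1}\frac{C(j^2N)}{\sqrt{j^2N}}\ \longrightarrow\ \frac{C(N)}{\sqrt N}\qquad(k\to\infty).
\]
So $b$ is not identically zero. Let $N$ be the least positive integer with $b(N)\ne0$.

If $Q(X)=N$ and $X$ is $d$ times a primitive vector with $d>1$, then the mean of $F$ over $\Gamma_X\backslash\Hy_X$ is $\kappa\,b(N/d^2)=0$. Lemma~\ref{limit} and Proposition~\ref{period} therefore give
\[
\lim_{v\to\infty}G_N(v)=\frac{\kappa\,b(N)}{2\sqrt N}\sum_{\substack{X\in\Gamma\backslash\Lambda\text{ primitive}\\ Q(X)=N}}\vol(\Gamma_X\backslash\Hy_X).
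\]
The sum is not empty: take $\alpha=2$, $\delta=0$ and $N_\beta=N$. Hence $G\ne0$, and $g\ne0$ by Proposition~\ref{theta}.

Thus $F\mapsto g$ is an injective linear map $\Mb\to V$, and $\dim\Mb\le\dim V<\infty$. The injection of Proposition~\ref{inj} is therefore onto.
\end{proof}

\section{Final Result}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $F=F_f$, where $Wf=\epsilon f$ and $f$ is an eigenform of $U$. By Lemma~\ref{new}, $c_f$ satisfies \eqref{two}. So $F\in\Ms$ by Proposition~\ref{solve}.

Conversely, let $F\in\Ms$. It is cuspidal, by hypothesis or by Lemma~\ref{cusp}. By Proposition~\ref{solve} it lies in $\Mb$, with $C(N)=w(N)c(-N)$ for a sequence $c$ satisfying \eqref{two}. By Theorem~\ref{iso}, $F=F_f$ for some $f\in V$, and Proposition~\ref{inj} shows that $c_f(-N)=c(-N)$. The form
\[
\epsilon f-Wf=\epsilon f+Uf
\]
has Atkin--Lehner eigenvalue $-\epsilon$, and its coefficient at $-N$ is $\epsilon c(-N)+2c(-2N)=0$. It vanishes by \eqref{neg}. So $Wf=\epsilon f$ and $Uf=-\epsilon f$, as required.
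\end{proof}

\begin{rem}\label{exc}
We indicate why cuspidality must be assumed for exceptional $r$; this is not used above. For such $r$ the number $1+r^2$ is not a positive real number, so $S_r=0$. If $r^2=-4$, the constant function $1$ nevertheless lies in $\Ms$. If $2^{\ii r}=2^{\pm1}$, take the Eisenstein series $\sum_{0\ne\xi\in\OO^2}(\xi Z\,{}^t\bar\xi)^{-s}$, continued to $s=2+\ii r$. By Poisson summation, its coefficient $A(\beta)$ is a fixed nonzero multiple of
\[
\sum_{\substack{\beta=\beta'q\\ \beta'\in\Ss,\ q\in\OO}}\Big(\frac{|\beta'|}{\sqrt2\,|q|}\Big)^{\ii r}=24\sum_{d\mid n}d\sum_{kl=N_\beta/d^2}(k/l)^{\ii r/2}.
\]
These numbers satisfy (1) and (2b). They satisfy (2a) for the sign with $2^{\ii r/2}+2^{-\ii r/2}=-3\epsilon/\sqrt2$.
\end{rem}

\end{document}
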